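\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\ \Rightarrow\ }
\newcommand{\tN}{\widetilde N}
\newcommand{\tM}{\widetilde M}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title[Convergence Criterion for the Last Progeny Modified BRW]{A Convergence Criterion for the Right-Most Position of a Last Progeny Modified Branching Random Walk}
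\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a non-lattice branching random walk with finite critical parameter $\theta_0$, and displace the particles of its $n$-th generation by i.i.d.\ copies of an arbitrary real random variable $X$. We show that the right-most position converges in distribution after some centering if and only if $\min\{\theta_0,-y^{-1}\log\P(X>y)\}$ has a positive limit as $y\to\infty$. This is also equivalent to a weak law of large numbers for the right-most position. One first-moment formula gives the centering in all cases, and the limit is a randomly shifted Gumbel law. The classical centering is retained exactly when $\E[X^+e^{\theta_0X}]<\infty$. In every other convergent case the extremal process is asymptotically a randomly shifted Poisson process without decoration. Earlier results required a regularly varying correction to an exponential tail, or a tail exponentially lighter than the critical one. Our results give an analogue of Bramson's convergence theorem for the F-KPP equation and confirm predictions of Ghosh and Mallein. The main tool is a law of large numbers for the number of particles at any diverging sublinear distance from the tip.
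\end{abstract}

\keywords{Branching random walk, Bramson correction, derivative martingale, extremal process, level sets.}
\maketitle

\section{Introduction}

\subsection{Introduction and background}
A \emph{branching random walk (BRW)} describes a population on the real line in which, at each time step, every particle is replaced by a random cloud of children placed around it. Let $R_n$ be the right-most position in generation $n$. Hammersley~\cite{Ham74}, Kingman~\cite{Kin75} and Biggins~\cite{Big76} showed that $R_n/n$ converges almost surely. The logarithmic second order term was found by Hu and Shi~\cite{HS09} and by Addario-Berry and Reed~\cite{AR09}. A\"id\'ekon~\cite{Aid13} then proved that the centered maximum converges in distribution, and Madaule~\cite{Mad17} did the same for the extremal process. The monograph~\cite{Shi15} surveys these results.

Bandyopadhyay and Ghosh~\cite{BG25} introduced the \emph{last progeny modified branching random walk (LPM-BRW)}, in which the particles of generation $n$ receive additional i.i.d.\ displacements. Their displacements have the form $X=\theta^{-1}\log(Y/E)$, where $Y>0$ has finite mean and $E$ is an independent standard exponential variable. They found a phase transition at a parameter $\theta_0$ of the BRW. The logarithmic term in the centering is absent for $\theta<\theta_0$ and equals $-\frac1{2\theta_0}\log n$ for $\theta=\theta_0$. For $\theta>\theta_0$ and $Y=1$ it is the classical $-\frac3{2\theta_0}\log n$. Kowalski~\cite{Kow23} extended this to $Y$ with a power tail, and treated $\theta>\theta_0$ when $Y$ has a moment of order larger than $\theta_0/\theta$.

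The most general results known to us are those of Ghosh and Mallein~\cite{GM26}. They proved convergence of the extremal process in three situations:
\begin{itemize}
\item $\P(X>y)\sim\ell(y)e^{-\theta y}$, with $\theta<\theta_0$ and $\ell$ regularly varying;
\item the same with $\theta=\theta_0$, when $\ell$ is constant or has index $\alpha\in(-2,0)$;
\item $\P(X>y)=O(e^{-\theta y})$ for some $\theta>\theta_0$.
\end{itemize}
They expected a suitable centering to exist generically for $\theta<\theta_0$. For $\theta=\theta_0$ they predicted an extension to $\alpha\ge0$ and a transition at $\alpha=-2$; see \cite[Sections~1.1 and~1.2]{GM26}.

In this work we make no assumption on the law of $X$. We determine all the laws for which the centered right-most position converges, and for each of them we give the centering, the limit and the limiting extremal process.

\subsection{Model}
Let $Z=\sum_{j=1}^N\delta_{\xi_j}$ be a point process on $\R$ with $N<\infty$ a.s. The BRW starts from one particle at $0$, and the children of each particle are placed relative to it according to an independent copy of $Z$. We write $|v|$ for the generation of a particle $v$, $S(v)$ for its position and $v_i$ for its ancestor in generation $i$. Let $\F_n$ be the $\sigma$-field generated by the first $n$ generations, and $\F$ that generated by the whole BRW.

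Let $X$ be a real random variable with tail $\bar F(y):=\P(X>y)$, and let $(X_v)$ be i.i.d.\ copies of $X$, independent of $\F$. The right-most positions of the BRW and of the LPM-BRW are
\[
R_n:=\max_{|v|=n}S(v),\qquad R_n^*:=\max_{|v|=n}\big(S(v)+X_v\big).
\]

\subsection{Assumptions}
Put $\nu(\theta):=\log\E\sum_{j=1}^Ne^{\theta\xi_j}$. We assume throughout:
\begin{itemize}
\item[\bf(A1)] $\nu$ is finite on $(-\vartheta,\infty)$ for some $\vartheta>0$.
\item[\bf(A2)] $\P(N\ge1)=1$ and $\P(N=1)<1$.
\item[\bf(A3)] $N$ has a finite moment of some order larger than $1$.
\item[\bf(A4)] $Z$ is non-lattice: $\P(Z(a\Z+b)=N)<1$ for all $a>0$ and $b\in\R$.
\end{itemize}
The first three are standing assumptions of \cite{BG25}, where {\bf(A4)} is added above the boundary. They imply that $\nu$ is smooth, $\nu(0)>0$ and $\nu''>0$, and that for some $p_0\in(1,2]$,
\begin{equation}\label{eq:p0}
\E\Big[\Big(\sum_{j=1}^N e^{\theta\xi_j}\Big)^{p_0}\Big]<\infty\quad\text{for all }\theta\ge0;
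\end{equation}
see \cite[Propositions~A.1 and~A.2]{BG25}. The results of \cite{GM26} need less integrability of $Z$, and we have not tried to optimize {\bf(A1)} and {\bf(A3)}. Assumption {\bf(A4)} cannot be dropped; see Remark~\ref{rem:lattice}.

\subsection{Motivation}
The functions $u_n(x):=\P(R_n^*>x)$ satisfy
\[
1-u_{n+1}(x)=\E\prod_{j=1}^N\big(1-u_n(x-\xi_j)\big),\qquad u_0=\bar F .
\]
This is a discrete F-KPP equation whose initial condition is the tail of $X$. For the F-KPP equation itself, Bramson~\cite{Bra83} characterized the initial conditions attracted to a travelling wave and located the front; see \cite{AGX24,Zha25} for recent analytic treatments of polynomial corrections to the critical decay. Our aim is a theorem of the same completeness for the BRW.

As in \cite{BG25,GM26}, we reduce the maximum to a linear statistic of the BRW. For general $X$ this statistic is not comparable to a martingale. We write it instead as a mixture of level set counts, and prove laws of large numbers for these counts that are uniform in the level. No regularity of $\bar F$ is then needed.

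\subsection{Outline}
Section~\ref{sec:results} contains the main results. The reduction to a linear statistic is in Section~\ref{sec:reduction}, and the results on level sets are in Section~\ref{sec:aux}. The main results are proved in Section~\ref{sec:proofs}. The random walk estimates are collected in the Appendix.

\section{Main Results}\label{sec:results}

Let $\theta_0$ be the unique positive solution of $\theta\nu'(\theta)=\nu(\theta)$, with $\theta_0:=\infty$ if there is none. On $(0,\theta_0)$ the function $\nu(\theta)/\theta$ decreases strictly from $+\infty$, and $\nu'(\theta)<\nu(\theta)/\theta$. For $0<\theta<\theta_0$ put
\[
D_\theta^\infty:=\lim_{n\to\infty}\sum_{|v|=n}e^{\theta S(v)-n\nu(\theta)} .
\]
When $\theta_0<\infty$, put $V(v):=|v|\nu(\theta_0)-\theta_0S(v)$ and
\[
D_{\theta_0}^\infty:=\lim_{n\to\infty}\sum_{|v|=n}V(v)e^{-V(v)},\qquad
\sigma^2:=\theta_0^2\nu''(\theta_0),\qquad
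m_n:=\frac{\nu(\theta_0)}{\theta_0}n-\frac{3}{2\theta_0}\log(n+1).
\]
Almost surely, these limits exist and lie in $(0,\infty)$, and $\sum_{|v|=n}e^{-V(v)}\to0$; see \cite{Big77,BK04,Aid13}.

Our condition on $X$, with the convention $\log0=-\infty$, is
\begin{equation}\tag{T}\label{T}
\theta:=\lim_{y\to\infty}\min\Big\{\theta_0,\,-\frac1y\log\bar F(y)\Big\}\quad\text{exists and lies in }(0,\infty).
\end{equation}
We divide the laws satisfying \eqref{T} into three classes.
\begin{itemize}
\item \emph{Below the boundary case (BBC):} $\theta<\theta_0\le\infty$.
\item \emph{Boundary case (BC):} $\theta=\theta_0<\infty$ and $\E[X^+e^{\theta_0X}]=\infty$.
\item \emph{Above the boundary case (ABC):} $\theta_0<\infty$ and $\E[X^+e^{\theta_0X}]<\infty$. This implies \eqref{T} with $\theta=\theta_0$.
\end{itemize}
For the displacements of \cite{BG25}, these are the three cases of that paper. In all three we use the same centering:
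\begin{equation}\label{eq:bn}
b_n:=\inf\{b:\Phi_n(b)\le n\},\qquad
\Phi_n(b):=\E\sum_{|v|=n}(1+X_v^+)\mathbf 1\{S(v)+X_v>b\}.
\end{equation}
Under \eqref{T}, $\Phi_n$ is right-continuous and decreases from $e^{n\nu(0)}\E[1+X^+]$ to $0$. So for large $n$ the number $b_n$ is finite, and
\begin{equation}\label{eq:bn2}
\Phi_n(b_n)\le n<\Phi_n(b)\quad\text{for all }b<b_n.
\end{equation}

\subsection{The criterion and the almost sure limit}

\begin{theorem}\label{thm:main}
Suppose $\theta_0<\infty$, and let $X$ be any real random variable. The following are equivalent.
\begin{itemize}
\item[(a)] For some real sequence $(c_n)$, $R_n^*-c_n$ converges in distribution.
\item[(b)] $R_n^*/n$ converges in probability to a finite constant.
\item[(c)] Condition \eqref{T} holds.
\end{itemize}
In this case $R_n^*/n\to\nu(\theta)/\theta$ a.s., and there is $\kappa\in(0,\infty)$ such that
\begin{equation}\label{eq:main}
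\lim_{n\to\infty}\P(R_n^*-b_n\le x)=\E\exp\big(-\kappa D_\theta^\infty e^{-\theta x}\big),\qquad x\in\R.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:lattice}
Suppose that $Z$ is supported on $a\Z+b$ and $X=0$, so that (c) holds. If (a) held, then $c_n-nb$ would converge modulo $a$. Also $c_{n+1}-c_n\to c:=\nu(\theta_0)/\theta_0$, by the first step of Section~\ref{sec:mainproof} and the law of large numbers for $R_n$. Together these force $c_n-nc$ to converge. But $R_n-nc\to-\infty$ a.s. Hence the theorem fails for every lattice $Z$ with $\theta_0<\infty$.
\end{remark}

\subsection{Centered asymptotic limits}
Let $E$ be a standard exponential variable, independent of the BRW.

\subsubsection{The boundary case}
\begin{theorem}\label{thm:BC}
In the BC we have $b_n-m_n\to\infty$ and $b_n-m_n=o(n)$. With $\kappa=2\theta_0/\sigma^2$, and jointly with the BRW,
\[
R_n^*-b_n-\frac1{\theta_0}\log\big(\kappa D_{\theta_0}^\infty\big)\cd-\frac1{\theta_0}\log E .
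\]
\end{theorem}

For tails within a polynomial factor of the critical one, the centering takes a form similar to the one found by Bramson~\cite{Bra83} for the F-KPP equation.

\begin{cor}\label{cor:explicit}
Suppose $\theta_0<\infty$ and $\bar F(y)\le y^Ke^{-\theta_0y}$ for some $K$ and all large $y$. Then
\[
b_n=m_n+\frac1{\theta_0}\log\frac{B_n}{\sigma\sqrt{2\pi}}+o(1),\qquad
B_n:=\E\Big[(1+X^+)\exp\Big(\theta_0X-\frac{\theta_0^2X^2}{2\sigma^2n}\Big)\Big].
\]
If $\bar F(y)=\ell(y)e^{-\theta_0y}$, with $\ell$ regularly varying of any index $\alpha\in\R$, then
\[
b_n=m_n+\frac1{\theta_0}\log\int_1^{\sqrt n}y\,\ell(y)\,\dd y+\mathrm{const}+o(1).
\]
\end{cor}

\begin{remark}
For $\ell(y)\sim y^\alpha$ this says that, up to a convergent sequence,
\[
\theta_0b_n-n\nu(\theta_0)=
\begin{cases}
\frac{\alpha-1}2\log n&\text{if }\alpha>-2,\\[2pt]
-\frac32\log n+\log\log n&\text{if }\alpha=-2,\\[2pt]
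-\frac32\log n&\text{if }\alpha<-2.
\end{cases}
\]
The case $\alpha=0$ is the boundary case of \cite{BG25}, and $-2<\alpha<0$ is in \cite{GM26}. The ranges $\alpha>0$ and $\alpha<-2$ behave as predicted in \cite{GM26}. The point $\alpha=-2$ itself belongs to the BC.
\end{remark}

\subsubsection{Below the boundary case}
\begin{theorem}\label{thm:BBC}
In the BBC we have $b_n/n\to\nu(\theta)/\theta$. With $\kappa=\theta/(\nu(\theta)-\theta\nu'(\theta))$, and jointly with the BRW,
\[
R_n^*-b_n-\frac1\theta\log\big(\kappa D_\theta^\infty\big)\cd-\frac1\theta\log E .
\]
\end{theorem}

\begin{remark}
The only hypothesis on $X$ is $\bar F(y)=e^{-\theta y+o(y)}$. In particular $X$ may be lattice, and its support may have unbounded gaps. The theorem allows $\theta_0=\infty$. We do not treat $\theta_0=\infty$ combined with a tail lighter than every exponential.
\end{remark}

\subsubsection{Above the boundary case}
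\begin{theorem}\label{thm:ABC}
Suppose $\theta_0<\infty$. If $\E[X^+e^{\theta_0X}]<\infty$, then $b_n-m_n$ converges, and for some $\kappa'\in(0,\infty)$,
\[
\lim_{n\to\infty}\P(R_n^*-m_n\le x)=\E\exp\big(-\kappa'D_{\theta_0}^\infty e^{-\theta_0x}\big),\qquad x\in\R.
\]
If $\E[X^+e^{\theta_0X}]=\infty$, then $R_n^*-m_n\to\infty$ in probability, whether or not \eqref{T} holds.
\end{theorem}

\subsection{Brunet--Derrida type results}
We regard point processes as locally finite measures on $(-\infty,\infty]$, with the vague topology. Convergence to a non-zero limit with no mass at $\infty$ then implies convergence of the right-most point, and of the process seen from that point.

We recall Madaule's theorem \cite[Theorem~1.1]{Mad17}, whose hypotheses follow from {\bf(A1)}--{\bf(A4)} and \eqref{eq:p0} when $\theta_0<\infty$. It states that $\sum_{|v|=n}\delta_{S(v)-m_n}$ converges in distribution, vaguely on $\R$, to
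\begin{equation}\label{eq:madaule}
\mathcal Z=\sum_{i,j}\delta_{\theta_0^{-1}\log(C_*D^\infty_{\theta_0})+\zeta_i+\chi_{ij}} .
\end{equation}
Here $C_*>0$ is a constant, $(\zeta_i)$ is a Poisson process of intensity $\theta_0e^{-\theta_0x}\dd x$, and the decorations $(\chi_{ij})_j$ are i.i.d.\ non-zero point processes on $(-\infty,0]$. These objects and $D^\infty_{\theta_0}$ are independent.

\begin{theorem}\label{thm:PP}
\textup{(i)} In the BBC and the BC, with $\kappa$ as in Theorems~\ref{thm:BBC} and~\ref{thm:BC},
\[
\sum_{|v|=n}\delta_{S(v)+X_v-b_n-\theta^{-1}\log(\kappa D_\theta^\infty)}\cd\mathcal Y_\theta
\]
jointly with the BRW, where $\mathcal Y_\theta$ is an independent Poisson process of intensity $\theta e^{-\theta x}\dd x$.

\textup{(ii)} In the ABC,
\[
\mathcal E_n:=\sum_{|v|=n}\delta_{S(v)+X_v-m_n}\cd\mathcal E,
\]
where $\mathcal E$ is obtained by adding independent copies of $X$ to the points of $\mathcal Z$.
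\end{theorem}

\section{From the Maximum to a Linear Statistic}\label{sec:reduction}

From now on $C$ is a constant that may change from line to line. A limit that holds along every sequence of parameters in a given range holds uniformly in that range, and we use this without comment. Let
\[
N_n(s):=\#\{|v|=n:S(v)>s\},\qquad M_n(s):=\E N_n(s).
\]
Our linear statistic is
\begin{equation}\label{eq:Q}
Q_n(b):=\sum_{|v|=n}\bar F(b-S(v))=\int N_n(b-y)\,\P(X\in\dd y).
\end{equation}
In the same way, $\Phi_n(b)=\E[(1+X^+)M_n(b-X)]$.

\begin{lemma}\label{lem:poisson}
Let $W\in(0,\infty)$ be $\F$-measurable. Suppose that, in probability, $c_n-R_n\to\infty$ and $Q_n(c_n+x)\to We^{-\theta x}$ for each $x\in\R$. Then
\[
\sum_{|v|=n}\delta_{S(v)+X_v-c_n-\theta^{-1}\log W}\cd\mathcal Y_\theta
\]
jointly with the BRW, with $\mathcal Y_\theta$ independent of it.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which the hypotheses hold a.s., for all rational $x$. Given $\F$, the points $S(v)+X_v-c_n$ are independent. Each exceeds $x$ with probability at most $\bar F(c_n+x-R_n)\to0$, and the mean number exceeding $x$ is $Q_n(c_n+x)$. By the Poisson limit theorem for null arrays, their conditional law converges a.s.\ to that of a Poisson process of intensity $W\theta e^{-\theta x}\dd x$. After the shift by $\theta^{-1}\log W$, the limit does not depend on $\F$.
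\end{proof}

The next lemma lets us integrate over the level in \eqref{eq:Q}.

\begin{lemma}\label{lem:average}
Let $\pi_n$ be a probability measure on a Borel set $I_n\subset\R$. Let $\Theta_n(y)\ge0$, $y\in I_n$, be jointly measurable random variables, $D$ a finite random variable, and $p>1$. Suppose that
\begin{itemize}
\item[(i)] $\Theta_n(y_n)\to D$ in probability whenever $y_n\in I_n$;
\item[(ii)] for each $\eps>0$ there are events $\Omega_n$ with $\P(\Omega_n)\ge1-\eps$ such that, whenever $y_n\in I_n$, $\limsup_n\E[\Theta_n(y_n)^p;\Omega_n]<\infty$.
\end{itemize}
Then $\int\Theta_n\,\dd\pi_n\to D$ in probability.
\end{lemma}

\begin{proof}
Let $\Omega_n':=\Omega_n\cap\{|D|\le K\}$. By uniform integrability, $\E[|\Theta_n(y)-D|;\Omega_n']\to0$ along every sequence $y=y_n\in I_n$, hence uniformly on $I_n$. Integrate against $\pi_n$, and let $K\to\infty$ and $\eps\to0$.
\end{proof}

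Concentration of the counts will come from the following inequality.

\begin{lemma}\label{lem:mart}
Let $\mathcal N$ be the number of particles $v$ of generation $n$ such that $(S(v_i))_{i\le n}$ lies in a given Borel set. For $|w|\le n$, let $G(w)$ be the conditional mean, given $\F_{|w|}$, of the number of such $v$ with $v_{|w|}=w$. Then for $1<p\le2$ and $0\le k\le n$,
\[
\E\Big|\mathcal N-\sum_{|w|=k}G(w)\Big|^p\le16\sum_{i=k}^{n-1}\E\sum_{|w|=i}\Big(\sum_{w'\text{ child of }w}G(w')\Big)^p .
\]
\end{lemma}

\begin{proof}
The von Bahr--Esseen inequality \cite{BE65} states that $\E|\sum d_i|^p\le2\sum\E|d_i|^p$ for martingale differences $d_i$. Apply it to the martingale $\E[\mathcal N\mid\F_i]=\sum_{|w|=i}G(w)$. Given $\F_i$, the next increment is the sum over $|w|=i$ of the independent centered variables $\sum_{w'}G(w')-G(w)$. Apply the inequality again to this sum, and use $\E|\Theta-\E\Theta|^p\le4\,\E|\Theta|^p$.
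\end{proof}

\section{A Few Auxiliary Results on Level Sets}\label{sec:aux}

\subsection{Mean counts}
Under $\bP_\theta$, let $(T_n)$ be the random walk from $0$ with step law $\E\sum_je^{\theta\xi_j-\nu(\theta)}\delta_{\xi_j}$. The steps are non-lattice, with mean $\nu'(\theta)$ and variance $\nu''(\theta)$. The many-to-one formula \cite[Theorem~1.1]{Shi15} reads
\begin{equation}\label{eq:m21}
\E\sum_{|v|=n}g\big(S(v_1),\dots,S(v_n)\big)=\bE_\theta\big[e^{n\nu(\theta)-\theta T_n}g(T_1,\dots,T_n)\big],\qquad g\ge0.
\end{equation}
Let $g_\theta$ be the centered normal density of variance $\nu''(\theta)$. We use Stone's local limit theorem \cite{Sto67} in its form that is uniform in the tilt. For each bounded interval $J$, uniformly in $s\in\R$ and in $\theta$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:LLT}
\sqrt n\,\bP_\theta\big(T_n-n\nu'(\theta)\in s+J\big)=|J|\,g_\theta(s/\sqrt n)+o(1).
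\end{equation}
In particular, $T_n$ lies in any given unit interval with probability at most $C/\sqrt{n+1}$.

By \eqref{eq:m21}, $M_n(s)=e^{n\nu(\theta)-\theta s}\,\bE_\theta[e^{-\theta(T_n-s)};T_n>s]$. Splitting $(s,\infty)$ into short intervals gives, with the same uniformity,
\begin{align}
M_n(s)&\le e^{n\nu(\theta)-\theta s}\min\big\{1,C(n+1)^{-1/2}\big\},\label{eq:Mup}\\
M_n(s)&=\frac{e^{n\nu(\theta)-\theta s}}{\theta\sqrt n}\Big(g_\theta\Big(\frac{s-n\nu'(\theta)}{\sqrt n}\Big)+o(1)\Big).\label{eq:Mas}
\end{align}
Suppose that $s_n/n\to\nu'(\theta)$ with $\theta>0$, that $x_n\to x$, and that $k$ is fixed. Applying \eqref{eq:Mas} at the parameter $\theta_n\to\theta$ defined by $\nu'(\theta_n)=s_n/n$, we get
\begin{equation}\label{eq:ratio}
\frac{M_{n-k}(s_n+x_n)}{M_n(s_n)}\to e^{-\theta x-k\nu(\theta)} .
\end{equation}

\subsection{Levels in the bulk}
The following is a variant of Biggins' local limit theorem \cite{Big92}. We include a proof because we need the moment bound.

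\begin{prop}\label{prop:bulk}
Let $0<\theta<\theta_0$. There is $p>1$ such that, whenever $s_n/n\to\nu'(\theta)$, the ratio $N_n(s_n)/M_n(s_n)$ is bounded in $L^p$ for large $n$ and converges in probability to $D_\theta^\infty$.
\end{prop}

\begin{proof}
Choose $p\in(1,p_0]$ with $p\theta<\theta_0$, so that $\nu(p\theta)<p\nu(\theta)$. Apply Lemma~\ref{lem:mart} to $N_n(s_n)$, for which $G(w)=M_{n-|w|}(s_n-S(w))$. Let $\theta_n$ be as above. By \eqref{eq:Mup}, \eqref{eq:Mas} and $n/(n-i)\le i+1$,
\[
G(w')\le C\,M_n(s_n)\sqrt{i+1}\;e^{\theta_nS(w')-i\nu(\theta_n)}\qquad\text{for }|w'|=i+1\le n.
\]
By \eqref{eq:p0} and the bound $e^{\theta_n\xi}\le1+e^{2\theta\xi}$, we obtain for large $n$ and some $\delta>0$
\[
\E\Big|\frac{N_n(s_n)-\sum_{|w|=k}G(w)}{M_n(s_n)}\Big|^p\le C\sum_{i\ge k}(i+1)^{p/2}e^{i(\nu(p\theta_n)-p\nu(\theta_n))}\le Ce^{-\delta k}.
\]
The case $k=0$ gives the $L^p$ bound. For fixed $k$, \eqref{eq:ratio} shows that $\sum_{|w|=k}G(w)/M_n(s_n)$ converges a.s.\ to $\sum_{|w|=k}e^{\theta S(w)-k\nu(\theta)}$. Let $k\to\infty$.
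\end{proof}

\subsection{Levels near the tip}\label{sec:tip}
In this subsection $\theta_0<\infty$. Put $L_n:=\frac32\log(n+1)$ and
\[
\tN_n(r):=N_n(m_n-r/\theta_0)=\#\{|v|=n:V(v)<L_n+r\},\qquad\tM_n(r):=\E\tN_n(r),
\]
\[
a_n(r):=\frac{2r}{\sigma^2n}\,\tM_n(r).
\]
We use the logarithmic barrier $f_n(i):=L_n-L_{n-i}$, $0\le i\le n$, as in \cite{Mal16}. It increases from $0$ to $L_n$ by steps smaller than $2$, and it is smaller than $2$ for $i\le n/2$. Moreover
\begin{equation}\label{eq:f}
f_n(i+l)=f_n(i)+f_{n-i}(l),\qquad f_n(i)-f_n(i-l)\le L_l .
\end{equation}
For $A\ge0$, let
\[
\Omega_{n,A}:=\{A+V(v)\ge f_n(|v|)\text{ for all }|v|\le n\}.
\]

\begin{theorem}\label{thm:tip}
Let $r_n\to\infty$ with $r_n=o(n)$. Then
\[
\frac{\tN_n(r_n)}{a_n(r_n)}\to D_{\theta_0}^\infty\quad\text{in probability}.
\]
Moreover, $\limsup_n\E[(\tN_n(r_n)/a_n(r_n))^{p_0};\Omega_{n,A}]<\infty$ for every $A\ge0$.
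\end{theorem}

For branching Brownian motion, the first assertion is due to Flath~\cite{Fla25}. For the BRW, averaged versions on the scale $r_n\asymp\sqrt n$ are in \cite{AS14,Mad16}.

Let $U_n:=n\nu(\theta_0)-\theta_0T_n$, and write $\bP^\lambda:=\bP_{(1-\lambda)\theta_0}$ and $\bP:=\bP^0$. Under $\bP$ the walk $U$ is centered, and its steps have variance $\sigma^2$. Put $\Lambda(\lambda):=\log\bE e^{\lambda U_1}$, so that $\Lambda(\lambda)=\sigma^2\lambda^2/2+O(|\lambda|^3)$ near $0$. On the first $n$ steps, $\bP^\lambda$ has density $e^{\lambda U_n-n\Lambda(\lambda)}$ with respect to $\bP$. By \eqref{eq:m21},
\begin{equation}\label{eq:m21V}
\E\sum_{|v|=n}g\big(V(v_1),\dots,V(v_n)\big)=\bE^\lambda\big[e^{(1-\lambda)U_n+n\Lambda(\lambda)}g(U_1,\dots,U_n)\big].
\end{equation}
In this notation \eqref{eq:Mup} gives, for $r\in\R$ and $0\le\lambda<1$,
\begin{equation}\label{eq:tMup}
\tM_n(r)\le e^{(1-\lambda)(L_n+r)+n\Lambda(\lambda)},\qquad\tM_n(r)\le Cne^r .
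\end{equation}
If $r=o(n)$ and $\lambda$ is defined by $\Lambda'(\lambda)=r/n$, then \eqref{eq:Mas} and \eqref{eq:ratio} give, for fixed $k$ and $x$,
\begin{equation}\label{eq:tMas}
\tM_n(r)\sim\frac{e^{(1-\lambda)(L_n+r)+n\Lambda(\lambda)}}{\sigma\sqrt{2\pi n}},\qquad\frac{\tM_{n-k}(r+x)}{\tM_n(r)}\to e^x .
\end{equation}

Given $n$ and $A$, call $x(w):=A+V(w)-f_n(|w|)$ the \emph{height} of $w$. Call $w$ \emph{admissible} if $w$ and all its ancestors have non-negative height. By \eqref{eq:m21V} and Lemma~\ref{lem:three}, both with $\lambda=0$, for $0\le i\le n$ and $s\ge0$,
\begin{equation}\label{eq:heights}
\E\,\#\{|w|=i:\ w\text{ admissible},\ x(w)\in[s,s+1]\}\le C(1+A)e^{-A}(1+s)e^s\beta_n(i),
\end{equation}
where
\[
\beta_n(i):=\frac{e^{f_n(i)}}{(i+1)^{3/2}}\le\Big(\frac1{i+1}+\frac1{n+1-i}\Big)^{3/2}.
\]
The next lemma is standard; compare \cite{Aid13,Mal16}.

\begin{lemma}\label{lem:barrier}
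For all $n\ge1$, $A\ge0$ and $r\in\R$,
\[
\P(\Omega_{n,A}^c)\le C(1+A)e^{-A},\qquad\E[\tN_n(r);\Omega_{n,A}]\le C_A(1+r^+)e^r .
\]
\end{lemma}

\begin{proof}
A particle of height at least $s$ has a child of negative height with probability at most $\E\sum_{|v|=1}e^{2(2-s-V(v))}\le Ce^{-2s}$. Multiply this by \eqref{eq:heights} and sum over $s\in\{0,1,\dots\}$ and $i<n$. Since $\sum_i\beta_n(i)\le C$, the first bound follows. For the second, sum \eqref{eq:heights} with $i=n$ over the integers $0\le s\le r+A$.
\end{proof}

For $x\ge0$ and $\rho>0$ define
\[
H_j(x,\rho):=\E\,\#\{|v|=j:\ x+V(v_l)\ge f_j(l)\text{ for all }l\le j,\ \ x+V(v)<L_j+\rho\}.
\]

\begin{lemma}\label{lem:H}
Let $\rho=\rho_n\to\infty$ with $\rho=o(n)$.
\begin{itemize}
\item[(i)] Fix $\gamma\in(0,1)$. For large $n$, all $0\le j\le n$ and all $x\ge0$,
\[
H_j(x,\rho)\le C\,a_n(\rho)\,e^{-\gamma x}\min\{1,(j+1)^{3/2}/\rho\}.
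\]
\item[(ii)] There is $C_0$, depending only on the law of $Z$, such that uniformly for bounded $x\ge0$,
\[
\Big|\frac{e^xH_n(x,\rho)}{a_n(\rho)}-x\Big|\le C_0\log(2+x)+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Define $\lambda$ by $\Lambda'(\lambda)=\rho/n$, so that $\lambda\sim\rho/(\sigma^2n)\to0$. Put
\[
\bar U_j:=x+U_j-L_j,\qquad\mathcal B_j:=\{x+U_l\ge f_j(l)\text{ for all }l\le j\}.
\]
By \eqref{eq:m21V},
\begin{equation}\label{eq:H}
H_j(x,\rho)=e^{(1-\lambda)(L_j+\rho-x)+j\Lambda(\lambda)}\;\bE^\lambda\big[e^{(1-\lambda)(\bar U_j-\rho)};\ \mathcal B_j,\ \bar U_j<\rho\big].
\end{equation}
By \eqref{eq:tMas},
\begin{equation}\label{eq:an}
a_n(\rho)\sim\omega_n\,e^{(1-\lambda)(L_n+\rho)+n\Lambda(\lambda)},\qquad\omega_n:=c_0\,\rho\,n^{-3/2},\qquad c_0:=\frac2{\sigma^3\sqrt{2\pi}} .
\end{equation}

\emph{Proof of (i).} We have $\lambda(j+1)\le C\rho$. Summing Lemma~\ref{lem:three} over unit intervals, we see that the expectation in \eqref{eq:H} is at most $\min\{1,C(1+x)\rho\,e^{-L_j}\}$. With $i:=n-j$, this gives
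\[
\frac{H_j(x,\rho)}{a_n(\rho)}\le C(1+x)e^{-(1-\lambda)x}\,e^{\lambda f_n(i)-i\Lambda(\lambda)}\min\{e^{L_j}/\rho,\,1\}.
\]
For large $n$ and $i\ge1$ we have $\lambda f_n(i)-i\Lambda(\lambda)\le\lambda L_i-i\sigma^2\lambda^2/4\le L_i^2/(\sigma^2i)\le C$. For $i=0$ this exponent vanishes. This proves (i).

\emph{Proof of (ii).} Fix a bounded interval $J\subset[-K,K]$ of positive length, and let $\mathcal J:=\{\bar U_n-\rho\in J\}$. We shall show that
\begin{equation}\label{eq:star}
\Big|\frac{\bP^\lambda(\mathcal B_n\cap\mathcal J)}{\omega_n|J|}-x\Big|\le C_0\log(2+x)+o(1),
\end{equation}
with $C_0$ independent of $J$. By Lemma~\ref{lem:three}, $\bP^\lambda(\mathcal B_n,\bar U_n-\rho\in[s,s+1])\le C(1+x)\omega_n$ for all $s\le0$. So (ii) follows from \eqref{eq:H}, \eqref{eq:an} and \eqref{eq:star}, by approximating $\int_{-\infty}^0e^s\,\dd s=1$ with Riemann sums.

Let $\tau_y:=\inf\{l:y+U_l<0\}$. Taking $C_0\ge2/\log2$, we need the lower bound in \eqref{eq:star} only for $x\ge2$. By passing to subsequences, it suffices to treat the following two cases.

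\smallskip
\emph{Case 1: $\rho/\sqrt n\to\infty$.} Then $\lambda^2n\to\infty$, and we can choose integers $q=o(n)$ with $\lambda^2q\to\infty$. Let $y\ge0$ be bounded. By Lemma~\ref{lem:drift},
\[
\bP^\lambda(q<\tau_y<\infty)=o(\lambda),\qquad\bP^\lambda(\tau_y>q)=O(\lambda),\qquad\bE^\lambda[\tau_y\wedge q]=O(\lambda q).
\]
Optional stopping gives
\[
\bE^\lambda\big[(U_q-q\rho/n)^2;\tau_y>q\big]\le\Lambda''(\lambda)\,\bE^\lambda[\tau_y\wedge q]=o(\lambda n).
\]
Hence $\bP^\lambda(\tau_y>q,\,|U_q-q\rho/n|>\eps\sqrt n)=o(\lambda)$ for each $\eps>0$. Applying \eqref{eq:LLT} to the last $n-q$ steps, we get
\begin{equation}\label{eq:case1}
\bP^\lambda(\tau_y>q,\,\mathcal J)=\frac{|J|}{\sigma\sqrt{2\pi n}}\big(\bP^\lambda(\tau_y=\infty)+o(\lambda)\big).
\end{equation}
Now $\omega_n\sim2\lambda/(\sigma\sqrt{2\pi n})$ and $\mathcal B_n\subset\{\tau_x>q\}$. So \eqref{eq:case1} and Lemma~\ref{lem:drift} give the upper bound in \eqref{eq:star}.

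For the lower bound take $y=x-2$. If $\{\tau_y>q\}\cap\mathcal J$ occurs and $\mathcal B_n$ does not, then either $q<\tau_y\le n/2$, or $x+U_l<L_n$ for some $l\in(n/2,n]$. By \eqref{eq:LLT} for the steps after $n/2$, the first possibility has probability $o(\lambda)\,O(n^{-1/2})$.

In the second, $U_n-U_l>\rho-K$ for some $l\in(n/2,n]$, whereas $\bE^\lambda[U_n-U_l]\le\rho/2$. By Kolmogorov's inequality, this event of the steps after $n/2$ has probability $O(n/\rho^2)=o(1)$. It is independent of $\{\tau_y>q\}$, which has probability $O(\lambda)$. Given the steps involved in these two events, $\mathcal J$ has probability $O(n^{-1/2})$, by \eqref{eq:LLT} for the steps between $q$ and $n/2$.

Both possibilities therefore have probability $o(\omega_n)$. The lower bound now follows from \eqref{eq:case1} and Lemma~\ref{lem:drift}.

\smallskip
\emph{Case 2: $\rho=O(\sqrt n)$.} On $\mathcal J$ we have $\lambda U_n-n\Lambda(\lambda)=\rho^2/(2\sigma^2n)+o(1)$. Put
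\[
\psi_t(w):=w\,t^{-3/2}e^{-w^2/(2\sigma^2t)},\qquad t>0,\ w\in\R .
\]
Then $\psi_n(\rho)\asymp\rho n^{-3/2}$, and it suffices to prove \eqref{eq:star} with $\bP$ in place of $\bP^\lambda$ and $c_0\psi_n(\rho)$ in place of $\omega_n$.

Let $q:=\lfloor n/2\rfloor$ and $q':=n-q$. The reversed walk $\hat U_l:=U_{n-l}-U_n$, $l\le q'$, is distributed as $-U$ and is independent of the first $q$ steps. Let $\hat\tau_z$ be the first $l$ with $z+\hat U_l<-L_l$. The barrier condition at time $n-l$ reads $\bar U_n+\hat U_l\ge-L_l$. Hence, on $\mathcal J$,
\begin{equation}\label{eq:sandwich}
\{\tau_{x-2}>q,\ \hat\tau_{\rho-K}>q'\}\subset\mathcal B_n\subset\{\tau_x>q,\ \hat\tau_{\rho+K}>q'\}.
\end{equation}
Let $y\ge0$ be bounded and $z=\rho\pm K$. We have $\mathcal J=\{y+U_q\in w+J\}$ with $w=z+\hat U_{q'}+O(\log n)$. Condition on $\hat U$ and apply Lemma~\ref{lem:CLLT}. We have $|\psi_q'|\le q^{-3/2}$. Also, $z+\hat U_{q'}\ge-L_{q'}$ on the event $\{\hat\tau_z>q'\}$, which has probability $O(\rho/\sqrt n)$ by Lemma~\ref{lem:curve}. Therefore
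\begin{equation}\label{eq:case2}
\bP(\tau_y>q,\ \hat\tau_z>q',\ \mathcal J)=c_0h(y)|J|\;\bE\big[\psi_q(z+\hat U_{q'});\hat\tau_z>q'\big]+o(\rho n^{-3/2}),
\end{equation}
where $y\le h(y)\le y+C\log(2+y)$.

We evaluate the expectation with an approximate martingale, in the spirit of \cite{DW15}. The function $\psi$ solves $\partial_t\psi=\frac{\sigma^2}2\partial_w^2\psi$, and $|\partial_w^3\psi_t|+|\partial_t^2\psi_t|\le Ct^{-5/2}$ for $t\ge1$. By Taylor's formula,
\[
\bE\,\psi_{t-1}(w+\hat U_1)=\psi_t(w)+O(n^{-5/2})\qquad\text{uniformly in }q<t\le n\text{ and }w\in\R .
\]
Let $\tau:=\hat\tau_z\wedge q'$. By Lemma~\ref{lem:curve}, $\bE\tau=O(\rho\sqrt n)$. Summing the last display up to time $\tau$ gives
\[
\bE\,\psi_{n-\tau}(z+\hat U_\tau)=\psi_n(z)+O(\rho n^{-2}).
\]
Since $|\psi_t(w)|\le|w|t^{-3/2}$, the same lemma shows that the event $\{\hat\tau_z\le q'\}$ contributes $O(n^{-3/2}\log\rho)$ to the left-hand side. As $\rho\to\infty$, the expectation in \eqref{eq:case2} is thus $(1+o(1))\psi_n(\rho)$. Together with \eqref{eq:sandwich}, this proves \eqref{eq:star}.
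\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tip}]
Fix $A$, put $\rho:=r_n+A$ and $p:=p_0$, and choose $\gamma<1$ with $p\gamma>1$. By \eqref{eq:tMas}, $a_{n-k}(\rho)/a_n(r_n)\to e^A$ for each fixed $k\ge0$.

Let $\mathcal N$ be the number of admissible particles of generation $n$ with height less than $\rho$. On $\Omega_{n,A}$ we have $\mathcal N=\tN_n(r_n)$. By \eqref{eq:f}, the function $G$ of Lemma~\ref{lem:mart} is $G(w)=H_{n-|w|}(x(w),\rho)$ for admissible $w$, and $G(w)=0$ otherwise.

If $w'$ is a child of $w$, then $x(w')\ge x(w)+V(w')-V(w)-2$. So by Lemma~\ref{lem:H}(i) and \eqref{eq:p0}, for admissible $w$ with $|w|=i<n$,
\[
\E\Big[\Big(\sum_{w'}G(w')\Big)^p\,\Big|\,\F_i\Big]\le C\,a_n(\rho)^p\,e^{-p\gamma x(w)}\min\{1,(n-i)^{3/2}/\rho\}.
\]
Since $p\gamma>1$, \eqref{eq:heights} bounds the mean of the sum of $e^{-p\gamma x(w)}$ over these $w$ by $C_A\beta_n(i)$. Lemma~\ref{lem:mart} now yields
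\begin{align}
\limsup_{n\to\infty}\E\Big|\frac{\mathcal N-\sum_{|w|=k}G(w)}{a_n(r_n)}\Big|^p
&\le C_A\limsup_{n\to\infty}\sum_{i=k}^{n-1}\Big(\frac1{(i+1)^{3/2}}+\frac1{(n-i)^{3/2}}\Big)\min\Big\{1,\frac{(n-i)^{3/2}}\rho\Big\}\notag\\
&\le\frac{C_A}{\sqrt{k+1}} .\label{eq:Lp}
\end{align}
The terms containing $(n-i)^{-3/2}$ vanish in the limit by dominated convergence, because $\rho\to\infty$. The case $k=0$ and Lemma~\ref{lem:H}(i) give the moment bound.

Now fix $k$. Then $f_n(k)\to0$, so $x(w)\to A+V(w)$ for each of the finitely many $w$ with $|w|=k$. By Lemma~\ref{lem:H}(ii), on $\Omega_{n,A}$,
\[
\Big|\sum_{|w|=k}\frac{G(w)}{a_n(r_n)}-\sum_{|w|=k}V(w)e^{-V(w)}\Big|\le\sum_{|w|=k}\Big(A+C_0\log\big(2+A+|V(w)|\big)\Big)e^{-V(w)}+o(1),
\]
where $o(1)\to0$ a.s. As $k\to\infty$, we have $\min_{|w|=k}V(w)\to\infty$ and $\sum_{|w|=k}V(w)e^{-V(w)}\to D^\infty_{\theta_0}<\infty$ a.s. Hence the sum on the right tends to $0$ a.s. Combining this with \eqref{eq:Lp}, we get for every $\eps>0$
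\[
\limsup_{n\to\infty}\P\big(|\tN_n(r_n)/a_n(r_n)-D^\infty_{\theta_0}|>\eps\big)\le\sup_n\P(\Omega_{n,A}^c).
\]
Let $A\to\infty$ and use Lemma~\ref{lem:barrier}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We first treat the three cases, and then prove Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit}. The right-most point of $\mathcal Y_\theta$ is distributed as $-\theta^{-1}\log E$. So the weak limits in Theorems~\ref{thm:BC} and~\ref{thm:BBC} follow from Theorem~\ref{thm:PP}(i).

\subsection{Proof of Theorem~\ref{thm:BBC}, and of Theorem~\ref{thm:PP}(i) in the BBC}
For $0<\theta<\theta_0$, put $c:=\nu(\theta)/\theta$ and $u:=c-\nu'(\theta)>0$. We first locate the relevant values of $X$.

\begin{lemma}\label{lem:local}
Suppose $\bar F(y)\le e^{-\theta y+o(y)}$, and let $\eps\in(0,u)$. For all small enough $\delta>0$,
\[
\E\big[(1+X^+)M_n((c-\delta)n-X);\ |X-un|>\eps n\big]\to0 .
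\]
\end{lemma}

\begin{proof}
The mean of $(1+X^+)e^{tX}$ is finite for all $0<t<\theta$. Hence, for $0<\eta<\theta$,
\begin{align*}
\E[(1+X^+)e^{(\theta-\eta)X};X>(u+\eps)n]&\le e^{-\eta(u+\eps)n+o(n)},\\
\E[(1+X^+)e^{(\theta+\eta)X};X<(u-\eps)n]&\le e^{\eta(u-\eps)n+o(n)}.
\end{align*}
Apply \eqref{eq:Mup} with parameter $\theta-\eta$ on the first event and $\theta+\eta$ on the second. Since $\nu(\theta\pm\eta)-(\theta\pm\eta)c=\mp\eta u+O(\eta^2)$, each part is at most $\exp\{n(-\eta\eps+C\eta^2+2\theta\delta+o(1))\}$. Choose $\eta$ small, and then $\delta$ small.
\end{proof}

Now assume the BBC, and let $\eps\in(0,u)$. By \eqref{eq:Mup} with a parameter slightly below $\theta$, $\Phi_n((c+\eps)n)\to0$. By \eqref{eq:Mas}, $M_n(n\nu'(\theta))=e^{\theta un+o(n)}$, and so
\[
\Phi_n((c-\eps)n)\ge\bar F((u-\eps)n)\,M_n(n\nu'(\theta))=e^{\theta\eps n+o(n)}.
\]
Hence $b_n/n\to c$. By \eqref{eq:Mup} with a parameter $t\in(\theta,\theta_0)$, for which $\nu(t)/t<c$, we also get $b_n-R_n\to\infty$ in probability.

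By Lemma~\ref{lem:local}, there is a sequence $\eps_n\to0$ such that, with $I_n:=[(u-\eps_n)n,(u+\eps_n)n]$,
\begin{equation}\label{eq:out}
\E[(1+X^+)M_n(b_n-\sqrt n-X);X\notin I_n]\to0 .
\end{equation}
Put $\Psi_n(x):=\E[M_n(b_n+x-X);X\in I_n]$. For fixed $x$ and uniformly in $y\in I_n$, we have $(b_n+x-y)/n\to\nu'(\theta)$ and $1+y^+\sim un$. By \eqref{eq:ratio} and \eqref{eq:out},
\[
\Psi_n(x)=(e^{-\theta x}+o(1))\Psi_n(0),\qquad\Phi_n(b_n+x)=(u+o(1))\,n\,\Psi_n(x)+o(1).
\]
Comparing with \eqref{eq:bn2} at $x=0$ and at small $x<0$, we get $\Psi_n(0)\to1/u=\kappa$.

Apply Proposition~\ref{prop:bulk} and Lemma~\ref{lem:average}, with $\pi_n$ proportional to $M_n(b_n+x-y)\P(X\in\dd y)$ on $I_n$. This gives
\[
\int_{I_n}N_n(b_n+x-y)\,\P(X\in\dd y)\to\kappa D_\theta^\infty e^{-\theta x}\quad\text{in probability}.
\]
The rest of the integral \eqref{eq:Q} tends to $0$ in $L^1$, by \eqref{eq:out}. Lemma~\ref{lem:poisson} completes the proof.\qed

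\subsection{Proof of Theorem~\ref{thm:BC}, and of Theorem~\ref{thm:PP}(i) in the BC}
Put $\tX:=\theta_0X$ and $d_n:=\theta_0(b_n-m_n)$. For $d\in\R$,
\begin{equation}\label{eq:scaled}
\Phi_n\Big(m_n+\frac d{\theta_0}\Big)=\E[(1+X^+)\tM_n(\tX-d)],\qquad Q_n\Big(m_n+\frac d{\theta_0}\Big)=\int\tN_n(y-d)\,\P(\tX\in\dd y).
\end{equation}
By \eqref{eq:tMas}, $\tM_n(r)/n\to e^r/(\sigma\sqrt{2\pi})$ for fixed $r$. Therefore
\begin{equation}\label{eq:fixedd}
\frac1n\Phi_n\Big(m_n+\frac d{\theta_0}\Big)\to\frac{e^{-d}}{\sigma\sqrt{2\pi}}\,\E[(1+X^+)e^{\tX}]\in(0,\infty].
\end{equation}
This follows from \eqref{eq:tMup} and dominated convergence if the limit is finite, and from Fatou's lemma otherwise. In the BC it shows that $d_n\to\infty$. Since $R_n\le m_n+A/\theta_0$ on $\Omega_{n,A}$, Lemma~\ref{lem:barrier} gives $b_n-R_n\to\infty$ in probability.

By \eqref{T}, $\E[(1+X^+)e^{(1-\lambda)\tX}]<\infty$ for every $\lambda\in(0,1)$. Fix $\eps,K>0$. Using \eqref{eq:tMup} and $\Lambda(\lambda)=O(\lambda^2)$, we get, for a small enough fixed $\lambda>0$,
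\begin{align}
\Phi_n(m_n+\eps n/\theta_0)&\le Ce^{L_n+n\Lambda(\lambda)-(1-\lambda)\eps n}\to0,\notag\\
\E[(1+X^+)\tM_n(\tX);\tX>\eps n]&\le Ce^{L_n+n\Lambda(\lambda)-\lambda\eps n/2}\to0,\label{eq:large}\\
e^{-d_n}\E[(1+X^+)e^{\tX};\tX\le Kd_n]&\le Ce^{-d_n+\lambda Kd_n}\to0.\label{eq:small}
\end{align}
The first line shows that $d_n=o(n)$. Choose $\eps_n\to0$ and $K_n\to\infty$ so slowly that the left-hand sides of \eqref{eq:large} and \eqref{eq:small} still tend to $0$. Put $I_n:=(K_nd_n,\eps_nn]$.

Fix $x\in\R$ and let $d:=d_n+x$, which is positive for large $n$. Uniformly in $y\in I_n$, the level $r=y-d$ satisfies $r\sim y$, $r\to\infty$ and $r=o(n)$. Put
\[
\Psi_n(x):=\E[(1+X^+)\tM_n(\tX-d);\tX\in I_n].
\]
By \eqref{eq:tMas}, $\Psi_n(x)=(e^{-x}+o(1))\Psi_n(0)$. By \eqref{eq:tMup}, \eqref{eq:large} and \eqref{eq:small}, $\Phi_n(b_n+x/\theta_0)=\Psi_n(x)+o(n)$. As before, \eqref{eq:bn2} gives $\Psi_n(0)\sim n$. Since $\tX-d\sim\theta_0(1+X^+)$ uniformly on $\{\tX\in I_n\}$,
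\[
\E[a_n(\tX-d);\tX\in I_n]\to\frac{2\theta_0}{\sigma^2}e^{-x}=\kappa e^{-x}.
\]
Theorem~\ref{thm:tip} and Lemmas~\ref{lem:barrier} and~\ref{lem:average} now give
\[
\int_{I_n}\tN_n(y-d)\,\P(\tX\in\dd y)\to\kappa D_{\theta_0}^\infty e^{-x}\quad\text{in probability}.
\]

The integral over $y>\eps_nn$ tends to $0$ in $L^1$, by \eqref{eq:large}. By Lemma~\ref{lem:barrier}, the integral over $y\le K_nd_n$ has expectation on $\Omega_{n,A}$ at most
\[
C_Ae^{-d}\,\E[(1+X^+)e^{\tX};\tX\le K_nd_n]\to0 .
\]
As $A$ is arbitrary, this part tends to $0$ in probability. Thus $Q_n(b_n+x/\theta_0)\to\kappa D^\infty_{\theta_0}e^{-x}$ in probability, and Lemma~\ref{lem:poisson} completes the proof.\qed

\subsection{Proof of Theorems~\ref{thm:ABC} and~\ref{thm:PP}(ii)}
Assume the ABC. The limit in \eqref{eq:fixedd} is then finite, so $b_n-m_n$ converges.

Let $\mathcal E_n^K$ be the part of $\mathcal E_n$ that comes from particles with $S(v)-m_n>-K$. Define $\mathcal E^K$ from $\mathcal Z$ in the same way. By Lemma~\ref{lem:barrier}, $(R_n-m_n)^+$ is tight, and $\mathcal Z$ has no fixed atoms. So Madaule's theorem gives convergence in distribution of the finite configurations in $(-K,\infty)$. It follows that $\mathcal E_n^K\Rightarrow\mathcal E^K$, and likewise $\mathcal E_n^{K'}-\mathcal E_n^K\Rightarrow\mathcal E^{K'}-\mathcal E^K$ for $K'>K$.

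Fix $B>0$. A particle that contributes to $\mathcal E_n-\mathcal E_n^K$ on $(-B,\infty)$ satisfies $X_v>K-B$ and $V(v)<L_n+\theta_0(X_v+B)$. By Lemma~\ref{lem:barrier}, for every $A$,
\[
\delta(K):=\sup_n\P\big(\mathcal E_n\ne\mathcal E_n^K\text{ on }(-B,\infty)\big)\le C(1+A)e^{-A}+C_{A,B}\,\E[(1+X^+)e^{\theta_0X};X>K-B].
\]
Hence $\delta(K)\to0$ as $K\to\infty$. By the portmanteau theorem, $\mathcal E^{K'}-\mathcal E^K$ charges $(-B,\infty)$ with probability at most $\delta(K)$. Letting $K'\to\infty$, the same holds for $\mathcal E-\mathcal E^K$. Therefore $\mathcal E$ is a.s.\ finite on each half-line $(-B,\infty)$, and $\mathcal E_n\Rightarrow\mathcal E$.

Let $\Delta:=\sup_j(\chi_{1j}+X_j)$, where the $X_j$ are independent copies of $X$. By \eqref{eq:madaule}, given $D^\infty_{\theta_0}$, the number of perturbed clusters that reach beyond $x$ is Poisson with mean $\kappa'D^\infty_{\theta_0}e^{-\theta_0x}$, where $\kappa':=C_*\E e^{\theta_0\Delta}>0$. This number is a.s.\ finite, so $\kappa'<\infty$. This proves the first part of Theorem~\ref{thm:ABC}.

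Finally, suppose $\E[X^+e^{\theta_0X}]=\infty$, that is, $\int_0^\infty ye^{\theta_0y}\bar F(y)\,\dd y=\infty$. Let $X'$ have tail $\min\{\bar F(y),e^{-\theta_0y}\}$. The corresponding integral for $X'$ also diverges. This is clear if the two tails eventually agree. Otherwise $\bar F(y)>e^{-\theta_0y}$ for arbitrarily large $y$, and each such interval $[y-1,y]$ contributes at least $(y-1)e^{-\theta_0}$. So $X'$ is in the BC and is stochastically smaller than $X$. By Theorem~\ref{thm:BC}, $R_n^*-m_n\to\infty$ in probability.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\emph{(a) implies (b).} Suppose $R_n^*-c_n\Rightarrow H$. Decomposing at the first generation gives $R_{n+1}^*-c_n\Rightarrow\max_{j\le N}(\xi_j+H_j)$, where the $H_j$ are independent copies of $H$. Since also $R^*_{n+1}-c_{n+1}\Rightarrow H$, the sequence $c_{n+1}-c_n$ is bounded. Each of its limit points $c$ satisfies $H+c\stackrel d=\max_{j\le N}(\xi_j+H_j)$, and this identity determines $c$. Hence $c_{n+1}-c_n\to c$, and $R_n^*/n\to c$ in probability.

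\smallskip
\emph{(b) implies (c).} Suppose $R_n^*/n\to c$ in probability. For $t\in(0,\theta_0)$, Proposition~\ref{prop:bulk} and \eqref{eq:Mas} give
\begin{equation}\label{eq:count}
n^{-1}\log N_n(n\nu'(t))\to\nu(t)-t\nu'(t)>0\quad\text{in probability}.
\end{equation}
In particular $R_n>n\nu'(t)$ with probability tending to $1$. The displacement of the right-most particle is a copy of $X$, so $c\ge\nu'(t)$. Letting $t\uparrow\theta_0$ gives $c\ge\nu'(\theta_0)=\nu(\theta_0)/\theta_0$. Hence $c=\nu(\theta)/\theta$ for a unique $\theta\in(0,\theta_0]$.

Let $0<t<\theta$, $\eps>0$ and $y_n:=(c+\eps-\nu'(t))n$. Then
\[
\P(R_n^*\le(c+\eps)n\mid\F)\le\big(1-\bar F(y_n)\big)^{N_n(n\nu'(t))},
\]
and the left-hand side tends to $1$ in probability. By \eqref{eq:count} and $\nu(t)\ge tc$, it follows that $\bar F(y_n)\le e^{-t(c-\nu'(t))n+o(n)}$. Now $\bar F$ is monotone, $y_{n+1}/y_n\to1$, and $c>\nu'(t)$. Letting $\eps\to0$ and then $t\uparrow\theta$, we obtain
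\[
\liminf_{y\to\infty}-y^{-1}\log\bar F(y)\ge\theta .
\]
If $\theta=\theta_0$, this is \eqref{T}.

Let $\theta<\theta_0$, and suppose that \eqref{T} fails. Then there are $\eta>0$ and arbitrarily large $y$ with $\bar F(y)\le e^{-(\theta+\eta)y}$. With $u=c-\nu'(\theta)$, choose $\eps\in(0,u)$ so small that $3\theta\eps<\eta(u-\eps)$. Choose $\delta\in(0,\eps)$ as in Lemma~\ref{lem:local}. For each such $y$ take $n=\lfloor y/(u-\eps)\rfloor+1$. By \eqref{eq:Mup},
\begin{align*}
\E[M_n((c-\delta)n-X);|X-un|\le\eps n]&\le\bar F(y)\,M_n((c-\delta-u-\eps)n)\\
&\le Ce^{-(\theta+\eta)(u-\eps)n+\theta(u+\eps+\delta)n}\to0 .
\end{align*}
With Lemma~\ref{lem:local}, this gives $\P(R_n^*>(c-\delta)n)\le\E M_n((c-\delta)n-X)\to0$ along these $n$. This contradicts (b).

\smallskip
\emph{(c) implies (a) and the remaining claims.} Theorems~\ref{thm:BC}, \ref{thm:BBC} and~\ref{thm:ABC} give \eqref{eq:main}. They also give $b_n/n\to c:=\nu(\theta)/\theta$, so $R_n^*/n\to c$ in probability.

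We pass to almost sure convergence as in \cite{BG25}. For $t<\theta$ close to $\theta$, the bound $\P(R_n^*>(c+\eps)n)\le\E[e^{tX}]\,e^{n\nu(t)-t(c+\eps)n}$ is summable. For the other direction let $k:=\lfloor\sqrt n\rfloor$, so that $\P(R^*_{n-k}<(c-\eps)n)\le1/2$ for large $n$. Decomposing at generation $k$,
\[
\P(R_n^*<(c-2\eps)n)\le\P\Big(\min_{|w|=k}S(w)<-\eps n\Big)+\E\big[2^{-\#\{|w|=k\}}\big]\le e^{k\nu(-\vartheta/2)-\vartheta\eps n/2}+\big(2\,\E2^{-N}\big)^k .
\]
The last step iterates the bound $\E s^N\le2s\,\E2^{-N}$, valid for $0\le s\le1/2$ by convexity. By {\bf(A2)}, $2\,\E2^{-N}<1$, so the right-hand side is summable in $n$. The Borel--Cantelli lemma finishes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:explicit}}
The tail bound gives $\E[(1+X^+)e^{(1-\lambda)\tX}]\le C\lambda^{-C}$ for $0<\lambda\le1/2$. It follows that $C^{-1}\le B_n\le n^C$ for large $n$. By the definition of $b_n$, the first formula therefore follows once we show that, for $d=O(\log n)$,
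\begin{equation}\label{eq:goal}
\frac1n\Phi_n\Big(m_n+\frac d{\theta_0}\Big)\sim\frac{e^{-d}B_n}{\sigma\sqrt{2\pi}} .
\end{equation}
We use \eqref{eq:scaled}. Expanding $\Lambda$ in \eqref{eq:tMas} gives, uniformly for $|y|\le n^{3/5}$,
\[
\frac{\tM_n(y-d)}n\sim\frac{e^{y-d-y^2/(2\sigma^2n)}}{\sigma\sqrt{2\pi}} .
\]
The event $\{\tX<-n^{3/5}\}$ contributes at most $n^Ce^{-n^{3/5}}$ to either side of \eqref{eq:goal}. On $\{\tX>n^{3/5}\}$ put $\lambda:=n^{-2/5}/(4\sigma^2)$, and use \eqref{eq:tMup} on the left and $\tX^2/(2\sigma^2n)\ge\lambda\tX$ on the right. This event contributes at most
\[
n^C\exp\big(\sigma^2\lambda^2n-\lambda n^{3/5}/2\big)=n^C\exp\big(-n^{1/5}/(16\sigma^2)\big)
\]
to either side. This proves \eqref{eq:goal}.

Now let $\bar F(y)=\ell(y)e^{-\theta_0y}$ and $\Gamma(t):=\int_1^{\sqrt t}y\ell(y)\,\dd y$. If $\Gamma$ is bounded, then $B_n$ and $\Gamma(n)$ both have finite positive limits. Otherwise $\alpha\ge-2$, and integration by parts gives
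\[
B_n\sim\theta_0\int_1^\infty y\,\ell(y)\,e^{-\theta_0^2y^2/(2\sigma^2n)}\,\dd y=\theta_0\int_1^\infty e^{-\theta_0^2t/(2\sigma^2n)}\,\dd\Gamma(t).
\]
The function $\Gamma$ is regularly varying of index $1+\alpha/2\ge0$. By Karamata's theorem for Laplace transforms \cite[Theorem~1.7.1]{BGT}, $B_n/\Gamma(n)$ again has a finite positive limit.\qed

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We use the notation of Section~\ref{sec:tip}, and fix a small $\lambda_0>0$. The steps of $U$ under $\bP^\lambda$ are stochastically increasing in $\lambda$, and they have exponential tails uniformly for $|\lambda|\le2\lambda_0$. Recall that $\tau_x=\inf\{l:x+U_l<0\}$. Kozlov's estimate \cite{Koz76} states that $\bP(\tau_x>n)\le C(1+x)/\sqrt n$ for $x\ge0$ and $n\ge1$, and the same holds for $-U$. Estimates like the next one are well known; see \cite{PP95,Mal16}.

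\begin{lemma}\label{lem:curve}
Let $\hat U$ be distributed as $-U$ under $\bP$, and let $\hat\tau_x:=\inf\{l:x+\hat U_l<-L_l\}$. For $x\ge0$ and $n\ge1$,
\[
\bP(\hat\tau_x>n)\le\frac{C(1+x)}{\sqrt n},\qquad\bE|x+\hat U_{\hat\tau_x}|\le C\log(2+x).
\]
Moreover, $\bE^\lambda|x+U_{\tau_x}|\le C\log(2+x)$ for $-2\lambda_0\le\lambda\le0$.
\end{lemma}

\begin{proof}
Write $\hat\tau=\hat\tau_x$, and let $\Delta_l$ be the steps of $\hat U$. Kozlov's estimate gives $\bP(\hat\tau>n)\le C(1+x+L_n)/\sqrt n$. Using this for $n\ge(2+x)^3$, we get $\bE L_{\hat\tau}\le C\log(2+x)$. For a large constant $K$ we have $\sum_{l\ge1}\bE(|\Delta_l|-KL_l)^+<\infty$, and so $\bE|\Delta_{\hat\tau}|\le C+K\,\bE L_{\hat\tau}$. The second bound follows, since $|x+\hat U_{\hat\tau}|\le L_{\hat\tau}+|\Delta_{\hat\tau}|$. The last claim is proved in the same way, using $\bP^\lambda(\tau_x>n)\le\bP(\tau_x>n)$ for $\lambda\le0$.

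By optional stopping and the second bound, $\bE[x+\hat U_n;\hat\tau>n]\le C(1+x)$. On $\{\hat\tau>n\}$ we have $\hat U_n^+\le x+\hat U_n+L_n$. Both $\hat U_n^+$ and $\mathbf 1\{\hat\tau>n\}$ are increasing functions of the steps, so Harris' inequality gives
\[
\bE[\hat U_n^+]\,\bP(\hat\tau>n)\le C(1+x)+L_n\bP(\hat\tau>n).
\]
Since $\bE[\hat U_n^+]\sim\sigma\sqrt{n/(2\pi)}$, the first bound follows.
\end{proof}

\begin{lemma}\label{lem:drift}
For $0\le\lambda\le\lambda_0$, $x\ge0$ and $n\ge1$,
\[
\bP^\lambda(n<\tau_x<\infty)\le\frac{C(1+x)}{\sqrt n},\qquad\bP^\lambda(\tau_x=\infty)\le C\lambda(1+x).
\]
As $\lambda\downarrow0$, uniformly for bounded $x\ge0$,
\[
x+o(1)\le\frac{\bP^\lambda(\tau_x=\infty)}{2\lambda}\le x+C\log(2+x)+o(1).
\]
\end{lemma}

\begin{proof}
The density $e^{\lambda U_{\tau_x}-\tau_x\Lambda(\lambda)}$ is at most $1$, so the first bound follows from Kozlov's estimate. For $\lambda>0$, let $\lambda^*\in[-2\lambda_0,0)$ satisfy $\Lambda(\lambda^*)=\Lambda(\lambda)$. Then $\lambda-\lambda^*\sim2\lambda$ as $\lambda\downarrow0$. Since $\tau_x<\infty$ a.s.\ under $\bP^{\lambda^*}$, a change of measure gives
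\[
\bP^\lambda(\tau_x=\infty)=\bE^{\lambda^*}\big[1-e^{-(\lambda-\lambda^*)(x+|x+U_{\tau_x}|)}\big].
\]
By Lemma~\ref{lem:curve}, this lies between $1-e^{-(\lambda-\lambda^*)x}$ and $(\lambda-\lambda^*)(x+C\log(2+x))$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $f=f_n$ or $f=0$. For $0\le\lambda\le\lambda_0$, $0\le i\le n$ and $x,s\ge0$,
\[
\bP^\lambda\big(x+U_l\ge f(l)\ \forall\,l\le i,\ \ x+U_i-f(i)\in[s,s+1]\big)\le C(1+x)\Big(\frac\lambda{(i+1)^{1/2}}+\frac{1+s}{(i+1)^{3/2}}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $i\ge3$. Let $j:=\lfloor i/3\rfloor$. The event requires $\tau_x>j$, which has probability at most $C(1+x)(\lambda+i^{-1/2})$ by Lemma~\ref{lem:drift}. By \eqref{eq:f}, it also requires $s+1+U_{i-l}-U_i\ge-L_l$ for all $l\le j$. This depends only on the last $j$ steps. By stochastic monotonicity and Lemma~\ref{lem:curve}, it has probability at most $\min\{1,C(1+s)/\sqrt i\}$. Given the first and the last $j$ steps, the sum of the remaining steps must lie in a given unit interval. By \eqref{eq:LLT} this has probability at most $C/\sqrt i$. Multiply the three bounds.
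\end{proof}

\begin{lemma}\label{lem:CLLT}
Let $h(y):=-\bE U_{\tau_y}$, so that $y\le h(y)\le y+C\log(2+y)$ by Lemma~\ref{lem:curve}. Let $J$ be a bounded interval of positive length. As $q\to\infty$, uniformly in $w\in\R$ and in bounded $y\ge0$,
\[
\bP(\tau_y>q,\ y+U_q\in w+J)=c_0\,h(y)\,|J|\,\psi_q(w)^++o(1/q).
\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. For $\eta\sqrt q\le w\le\sqrt q/\eta$, the statement is the local limit theorem for a centered non-lattice walk killed below $0$. It is due to Caravenna~\cite{Car05} and Doney~\cite{Don12}, and is stated in this form in \cite[Theorem~1.2]{GX21}. It remains to show that, outside this range and for large $q$, both the probability and $\psi_q(w)^+$ are at most $C\eta/q$. This is clear for $\psi_q(w)^+$. For the probability with $w<\eta\sqrt q$, it follows from Lemma~\ref{lem:three}.

Let $w>\sqrt q/\eta$. Divide the steps into three blocks of nearly equal length, the first of length $j$. On our event, some block has sum at least $\sqrt q/(4\eta)$. By optional stopping, $\bE[U_j^2;\tau_y>j]\le\sigma^2\bE[\tau_y\wedge j]\le C\sqrt q$. So, by Chebyshev's inequality, the probability that $\tau_y>j$ and that a specified block has such a sum is at most $C\eta^2/\sqrt q$. At least one of the last two blocks is not involved in this event, and \eqref{eq:LLT} applied to it gives a further factor $C/\sqrt q$.
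\end{proof}

\begin{thebibliography}{99}
\bibitem{AR09} L.~Addario-Berry and B.~Reed. Minima in branching random walks. \emph{Ann. Probab.} 37 (2009), 1044--1079.
\bibitem{Aid13} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.
\bibitem{AS14} E.~A\"id\'ekon and Z.~Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42 (2014), 959--993.
\bibitem{AGX24} M.~Alfaro, T.~Giletti and D.~Xiao. The Bramson correction in the Fisher-KPP equation: from delay to advance. arXiv:2410.07715.
\bibitem{BE65} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.
\bibitem{BG25} A.~Bandyopadhyay and P.~P.~Ghosh. Right-most position of a last progeny modified branching random walk. \emph{J. Theoret. Probab.} 38 (2025), Paper No.~34. arXiv:2106.02880.
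\bibitem{Big76} J.~D.~Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.} 8 (1976), 446--459.
\bibitem{Big77} J.~D.~Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14 (1977), 25--37.
\bibitem{Big92} J.~D.~Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20 (1992), 137--151.
\bibitem{BK04} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.} 36 (2004), 544--581.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bra83} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.
\bibitem{Car05} F.~Caravenna. A local limit theorem for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 133 (2005), 508--530.
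\bibitem{DW15} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.
\bibitem{Don12} R.~A.~Doney. Local behaviour of first passage probabilities. \emph{Probab. Theory Related Fields} 152 (2012), 559--588.
\bibitem{Fla25} G.~Flath. The number of particles at sublinear distances from the tip in branching Brownian motion. arXiv:2504.20833.
\bibitem{GM26} P.~P.~Ghosh and B.~Mallein. Extremal process of last progeny modified branching random walks. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 23 (2026), 25--42.
\bibitem{GX21} I.~Grama and H.~Xiao. Conditioned local limit theorems for random walks on the real line. arXiv:2110.05123.
\bibitem{Ham74} J.~M.~Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974), 652--680.
\bibitem{HS09} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37 (2009), 742--789.
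\bibitem{Kin75} J.~F.~C.~Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3 (1975), 790--801.
\bibitem{Kow23} K.~Kowalski. Branching random walks with regularly varying perturbations. arXiv:2308.01571.
\bibitem{Koz76} M.~V.~Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21 (1976), 791--804.
\bibitem{Mad16} T.~Madaule. First order transition for the branching random walk at the critical parameter. \emph{Stochastic Process. Appl.} 126 (2016), 470--502.
\bibitem{Mad17} T.~Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017), 27--63.
\bibitem{Mal16} B.~Mallein. Asymptotic of the maximal displacement in a branching random walk. arXiv:1605.08292.
\bibitem{PP95} R.~Pemantle and Y.~Peres. Critical random walk in random environment on trees. \emph{Ann. Probab.} 23 (1995), 105--140.
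\bibitem{Shi15} Z.~Shi. \emph{Branching Random Walks}. Lecture Notes in Mathematics 2151, Springer, 2015.
\bibitem{Sto67} C.~Stone. On local and ratio limit theorems. \emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.}, Vol.~II, Part~2 (1967), 217--224.
\bibitem{Zha25} M.~Zhang. Sharp asymptotics for the KPP equation with some front-like initial data. arXiv:2505.10580.
\end{thebibliography}

\end{document}
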